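\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,array}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Homogeneous extremally Ricci-pinched $\G_2$-structures}
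\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of Ball's theorem that, up to equivalence
and scale, there are exactly five homogeneous extremally Ricci-pinched (ERP)
$\G_2$-structures. The proof needs neither the Lauret--Nicolini
classification on Lie groups nor the structure equations of the induced
$\U(2)$-structure, and it treats all isotropy groups at once.

We show that the normal bundle of a coassociative leaf is homogeneous and
Ricci-flat, hence flat. This reduces the problem to homogeneous maximal
submanifolds of a quadric in $\R^{3,3}$, which we find by solving eight
linear equations by hand.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\varphi$ be a $\G_2$-structure on a connected 7-manifold $M$, with
metric $g_\varphi$ and Hodge star $*_\varphi$. If $d\varphi=0$, then the
failure of $\varphi$ to be parallel is measured by a single 2-form $\tau$,
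the \emph{torsion form}, determined by
$d{*_\varphi}\varphi=\tau\wedge\varphi$.

\begin{definition}
A closed $\G_2$-structure is \emph{extremally Ricci-pinched}, or \emph{ERP},
if $\tau\not\equiv0$ and
\begin{equation}\label{eq:ERP}
d\tau=\tfrac16|\tau|^2\varphi+\tfrac16{*_\varphi}(\tau\wedge\tau).
\end{equation}
It is \emph{homogeneous} if the diffeomorphisms preserving $\varphi$ act
transitively on $M$.
\end{definition}

Bryant \cite{Bry} arrived at \eqref{eq:ERP} as the equality case of an
integral inequality for the Ricci tensor, and gave a homogeneous example.
Lauret \cite{LauLap} found a second, and Lauret--Nicolini \cite{LN1} three
more. All five can be realised on solvable Lie groups, written $\G_B$,
$\G_J$, $\G_{M1}$, $\G_{M2}$ and $\G_{M3}$. Lauret--Nicolini \cite{LN2} then
showed that there are no other left-invariant examples. Their proof combines
the structure theorem of \cite{LN1}, the theory of solvsolitons
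\cite{LauSol}, and a matrix computation for each possible dimension of the
nilradical.

Ball \cite{Ball} extended the classification to all homogeneous spaces. He
develops the structure equations of the $\U(2)$-structure defined by $\tau$,
which involve three torsion tensors $\mathsf A$, $\mathsf N$ and $\mathsf S$.
Structures with continuous isotropy are found by studying each tensor
separately, and then each symmetric root configuration of the binary quartic
$\mathsf S$. For discrete isotropy he appeals to \cite{LN2}.

\subsection{Results and methods}

We give a direct proof of Ball's classification, which appears below as
Theorem \ref{thm:Main}.

\begin{thm*}[Ball]
After rescaling, every homogeneous ERP $\G_2$-structure is equivalent to
exactly one of the five examples above.
\end{thm*}

We do not assume that $M$ is simply connected. Beyond textbook geometry and
Lie theory, we use the basic identities recalled in \S\ref{ssect:Closed} and
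the flatness of homogeneous Ricci-flat manifolds. The known examples enter
only at the end, where they are matched with our five solutions.

\subsubsection{The coassociative leaves}

A homogeneous ERP structure carries a foliation by coassociative 4-folds. In
\S\ref{sect:Leaves} we freeze $\varphi$ along one leaf. The result is a
$\G_2$-structure on the normal bundle of its universal cover that is
homogeneous and torsion-free, and so flat. This disposes of $\mathsf A$ and
$\mathsf N$ without computing them. It follows that $\varphi$ comes from a
maximal submanifold of a quadric $\HH^{3,2}\subset\R^{3,3}$.

The construction of closed $\G_2$-structures from submanifolds of $\R^{3,3}$
is due to Baraglia \cite{Bar}, and the role of the quadric was discovered by
Ball \cite{Ball}. The frozen structure is the one that Donaldson \cite{Don}
associates to a hypersymplectic triple. Our Proposition \ref{prop:Flat} is an
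easy homogeneous relative of the theorem of Fine--Yao \cite{FY} that complete
torsion-free triples are hyperk\"ahler.

\subsubsection{Homogeneous maximal submanifolds}

In \S\ref{sect:Max} we write a homogeneous maximal submanifold as an orbit of
a solvable group $\R^2\rtimes\R$. A sum-of-squares identity lets us take the
generator of $\R$ to be a symmetric matrix. This step adapts an argument used
by Heber \cite{Heb} and Lauret \cite{LauSol} for derivations of
solvmanifolds, and it takes the place of the solvsoliton theory in
\cite{LN1,LN2}. The Codazzi equation then becomes a sparse linear system,
which together with the Gauss equation has five solutions.

\subsubsection{Type $S$}

The classification is completed in \S\ref{sect:Class}. There we also recover,
in a few lines each, three more results of \cite{Ball}: the description of
structures of type $S$, their soliton property, and the existence of a
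complete inhomogeneous ERP structure. The other constructions in \cite{Ball}
are not treated here.

\section{Preliminaries}

\subsection{Closed $\G_2$-structures}\label{ssect:Closed}

In an adapted orthonormal coframe,
\begin{equation}\label{eq:Model}
\varphi=\nu+\sum_{i=1}^3e^i\wedge\omega_i,\qquad
{*_\varphi}\varphi=\mu+\sum_{i=1}^3(e_i\hook\nu)\wedge\omega_i,
\end{equation}
where $\nu=e^{123}$, $\mu=e^{4567}$, and
\[
\omega_1=e^{45}+e^{67},\qquad \omega_2=e^{46}-e^{57},\qquad
\omega_3=-e^{47}-e^{56}.
\]
We use the following known facts.
\begin{enumerate}
\item[(F1)] If $\varphi$ is closed, then at each point there is an adapted
coframe with $\tau=t_1e^{23}+t_2e^{45}+t_3e^{67}$ and $t_1+t_2+t_3=0$, and
the $t_i$ may be permuted at will \cite{Bry}. Moreover
$\nabla_X\varphi=-\tfrac12(X\hook\tau)^\sharp\hook{*_\varphi}\varphi$
\cite[\S2]{LW}. If $\tau=0$, then $g_\varphi$ is Ricci-flat.
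\item[(F2)] If $\varphi$ is ERP, then
$d|\tau|^2=\tfrac29{*_\varphi}\tau^3$. If it is also homogeneous, then
$\Ric(X,X)=0$ whenever $X\hook{*_\varphi}(\tau\wedge\tau)=0$
(\cite[\S4]{Bry}; see also \cite[Proposition 3.9]{LN1}).
\item[(F3)] A homogeneous Ricci-flat Riemannian manifold is flat \cite{AK}.
\end{enumerate}

\subsection{Maximal submanifolds}\label{ssect:Maximal}

Let $V$ be the space of constant 2-forms on $\R^4$, with the inner product of
signature $(3,3)$ given by
$\alpha\wedge\beta=2\langle\alpha,\beta\rangle\,dx^{1234}$. The action of
$\SL(4,\R)$ on $V$ has image $\SO_0(3,3)$. Set
\[
\HH^{3,2}=\{u\in V:\langle u,u\rangle=-1\}.
\]

Let $u\colon B\to\HH^{3,2}$ be a space-like immersion of a 3-manifold, with
induced metric $h$ and second fundamental form $S$, so that
$\Hess u=h\,u+S$. We call it \emph{maximal} if $\tr S=0$, or equivalently if
$\Delta u=3u$, where $\Delta=\tr\Hess$. The normal bundle is negative
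definite, and on it we use the positive product
$n\cdot n'=-\langle n,n'\rangle$. The Codazzi equation says that $\nabla S$
is totally symmetric. When $u$ is maximal, the Gauss equation gives
\begin{equation}\label{eq:Gauss}
\Ric_{ij}=-2\delta_{ij}+\sum_kS_{ik}\cdot S_{jk}
\end{equation}
in an orthonormal frame.

Following \cite{Bar}, view $u$ as a 2-form on $B\times\R^4$ and put
\[
\varphi_B=\mathrm{vol}_h+du.
\]
This is a $\G_2$-structure for exactly one orientation of $B$, which we
always choose. It then has the form \eqref{eq:Model} with
$\nu=\mathrm{vol}_h$, $\mu=dx^{1234}$ and $\omega_i=e_i(u)$. Submanifolds
that are congruent under $\SO_0(3,3)$ give equivalent $\G_2$-structures.

If $u$ is maximal, then $\varphi_B$ is ERP. Indeed $u\wedge du=0$, so
\eqref{eq:Model} gives
$d{*}\varphi_B=\nu\wedge\Delta u=3u\wedge\varphi_B$. Thus $\tau=3u$,
$|\tau|^2=18$ and $*(\tau\wedge\tau)=-18\nu$, and both sides of
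\eqref{eq:ERP} equal $3\,du$.

\section{ERP structures with torsion of constant length}\label{sect:Leaves}

In this section $\varphi$ is ERP and $|\tau|$ is constant. We rescale so that
$|\tau|^2=18$, and write $\tau=3\sigma$.

\subsection{Structure equations}

By (F2) we have $\tau^3=0$. By (F1) there is then an adapted coframe at each
point with $\sigma=e^{45}-e^{67}$. Hence $\mu=-\frac12\sigma\wedge\sigma$ and
$\nu=*_\varphi\mu$ are globally defined, and
\begin{equation}\label{eq:dsigma}
d\sigma=\varphi-\nu=\sum_i e^i\wedge\omega_i,\qquad
d{*_\varphi}\varphi=3\,\nu\wedge\sigma.
\end{equation}
The first equation gives $d\nu=0$ and $d\mu=-\sigma\wedge d\sigma=0$. So, as
Bryant observed, the orthogonal distributions $P=\ker\mu$ and $Q=\ker\nu$, of
ranks 3 and 4, are integrable.

Choose local coordinates $(y,x)\in\R^3\times\R^4$ in which $P$ is spanned by
the $\partial_i=\partial/\partial y^i$ and $Q$ by the
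$\partial/\partial x^a$. As $\mu$ and $\nu$ are closed, $\mu$ is independent
of $y$, and we may arrange that $\nu=dy^{123}$. Then
\[
g_\varphi=h_{ij}(y,x)\,dy^idy^j+g_y,\qquad\det h=1,
\]
where $g_y$ is a family of metrics in the variables $x$. The leaves of $P$
are totally geodesic exactly when $h$ is independent of $x$.

Regard $\sigma$ as a family of 2-forms in $x$, and put
$\sigma_i=\partial_i\sigma$. By the first equation of \eqref{eq:dsigma}, the
$\sigma_i$ span the self-dual forms of $g_y$, they satisfy
$\sigma_i\wedge\sigma_j=2h_{ij}\mu$, and
\begin{equation}\label{eq:Coord}
\varphi=dy^{123}+dy^i\wedge\sigma_i,\qquad
{*_\varphi}\varphi=\mu+(\partial_i\hook dy^{123})\wedge h^{ij}\sigma_j.
\end{equation}
Writing $d_x$ for the exterior derivative in $x$, the remaining content of
\eqref{eq:dsigma} is
\begin{equation}\label{eq:Struct}
d_x\sigma=0,\qquad d_x(h^{ij}\sigma_j)=0,\qquad
\partial_i(h^{ij}\sigma_j)=3\sigma.
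\end{equation}
For fixed $x$, identify the 2-forms at $x$ with $V$, taking $\mu$ as volume
form. The last equation then says that $y\mapsto\sigma(y,x)$ is a maximal
immersion into $\HH^{3,2}$, with induced metric $h(\cdot,x)$.

\subsection{The leaves of a homogeneous structure}

\begin{prop}\label{prop:Flat}
If $\varphi$ is homogeneous, then the leaves of $P$ are totally geodesic and
the leaves of $Q$ are flat.
\end{prop}

\begin{proof}
Let $L$ be the universal cover of a leaf of $Q$. The Jacobian of a change of
the coordinates $y$ is locally constant along the leaf. So the frames
$(\partial_i)$ define a flat connection on $P$ over $L$, and we may identify
the total space of this bundle with $\R^3\times L$. Its tangent spaces are
copies of $P\oplus Q=TM$, so $\varphi$ induces a $\G_2$-structure $\varphi_0$
on $\R^3\times L$.

If the leaf is locally $\{y=y_0\}$, then $\varphi_0$ and its dual 4-form are
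given by \eqref{eq:Coord} with all coefficients evaluated at $y_0$. Both are
closed, by the first two equations of \eqref{eq:Struct}. Therefore the metric
$h_{ij}(y_0,x)\,dy^idy^j+g_{y_0}$ of $\varphi_0$ is Ricci-flat.

This metric is also homogeneous. An automorphism of $\varphi$ taking one
point of the leaf to another preserves the leaf and the flat connection. Its
lifts to $L$ therefore induce automorphisms of $\varphi_0$, and these act
transitively once we add the translations of $\R^3$. By (F3), the metric is
flat.

Each slice $\R^3\times\{x\}$ is intrinsically flat, and it is minimal because
$\det h=1$. The scalar curvature of a minimal submanifold of a flat space is
minus the squared norm of its second fundamental form. So the slices are
totally geodesic, and $h(y_0,x)$ is independent of $x$. The flat manifold
$\R^3\times L$ is now a Riemannian product, so $L$ is flat.
\end{proof}

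\subsection{Integrating the structure equations}

\begin{prop}\label{prop:Semi}
Suppose that $M$ is simply connected, that the leaves of $P$ are totally
geodesic, and that the leaves of $Q$ are flat. Then there is a map
$(u,x)\colon M\to\HH^{3,2}\times\R^4$ that locally identifies $\varphi$ with
$\varphi_B$, for a maximal submanifold $B$. Every automorphism of $\varphi$
transforms this map by
\begin{equation}\label{eq:Affine}
(u,x)\mapsto(A\cdot u,\ Ax+v),\qquad A\in\SL(4,\R),\ v\in\R^4.
\end{equation}
\end{prop}

\begin{proof}
Since $h$ depends only on $y$, so do its Christoffel symbols $\Gamma_{ij}^k$.
Hence the forms
\[
\sigma,\qquad\sigma_i,\qquad
\sigma_{ij}=\partial_i\sigma_j-\Gamma_{ij}^k\sigma_k
\]
are all $d_x$-closed. The $\sigma_i$ are self-dual. The form $\sigma$ is
anti-self-dual, and so are the $\sigma_{ij}$, because the Hessian of an
isometric immersion is orthogonal to its tangent space. Thus all these forms
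are harmonic on each leaf of $Q$.

Computed with $h$ and $g_y$, the squared norms of the tensors $\sigma$,
$(\sigma_i)$ and $(\sigma_{ij})$ are $2$, $6$ and $2(9+\Scal h)$, the last by
\eqref{eq:Gauss}. These are constant on each leaf. Harmonic functions whose
squares have constant sum are constant. So in Euclidean coordinates on a leaf
$\{y=y_0\}$, the forms $\sigma$, $\sigma_i$ and $\partial_i\sigma_j$ have
constant coefficients along that leaf.

By \eqref{eq:Coord}, $g_y$ is a pointwise function of the $\sigma_j$.
Therefore $\partial_ig_y$ also has constant coefficients at $y_0$, and the
$y$-derivatives of the Christoffel symbols of $g_y$ vanish there. As $y_0$ is
arbitrary, the Levi-Civita connection of $g_y$ does not depend on $y$.

Take the $x^a$ to be affine coordinates for this flat connection, with
$\mu=dx^{1234}$. Then $\sigma$ is a $V$-valued function $u(y)$, which is a
maximal immersion, and $\varphi=\nu+du=\varphi_B$. The functions $x$ are
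unique up to a volume-preserving affine map. So they extend over the simply
connected manifold $M$, and automorphisms act as in \eqref{eq:Affine}.
\end{proof}

\section{Homogeneous maximal submanifolds}\label{sect:Max}

In this section $B\subset\HH^{3,2}$ is a maximal 3-manifold that is
\emph{homogeneous}, meaning an orbit of a connected Lie subgroup
$H\subset\SO_0(3,3)$.

\subsection{Structure equations}

\begin{lem}\label{lem:Solv}
The manifold $B$ is diffeomorphic to $\R^3$, and it is an orbit of a
3-dimensional connected solvable subgroup of $H$.
\end{lem}

\begin{proof}
The first claim is standard (see, for example, \cite{SST}). Take any
orthogonal splitting $V=V_+\oplus V_-$ into positive and negative subspaces.
The projection $B\to V_+$ does not decrease lengths and $B$ is complete, so
it is a covering map, and hence a diffeomorphism.

By the Levi and Iwasawa decompositions, $H=RK$ with $R$ connected and
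solvable and $K$ compact. The group $K$ preserves some splitting
$V_+\oplus V_-$, so it fixes the point $u\in B$ lying over $0\in V_+$. Thus
$B=Ru$.

Let $\mathfrak r$ be the Lie algebra of $R$. The elements of the stabiliser
$\mathfrak r_u$ are semisimple, since they are skew on the definite subspaces
$T_uB$ and $(T_uB)^\perp$. The elements of $[\mathfrak r,\mathfrak r]$ are
nilpotent, by Lie's theorem. So $\mathfrak r_u$ has a linear complement
containing $[\mathfrak r,\mathfrak r]$, and this complement is a
3-dimensional subalgebra. The orbit of $u$ under its group is open and
complete, so it is all of $B$.
\end{proof}

Fix $u\in B$. A 3-dimensional solvable Lie algebra has a 2-dimensional
abelian ideal. So the algebra of Lemma \ref{lem:Solv} has a basis
$\theta_0,\theta_1,\theta_2\in\mathfrak{so}(3,3)$ such that the tangent
vectors $e_i=\theta_iu$ are orthonormal and, after a rotation of
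$\theta_1,\theta_2$,
\begin{equation}\label{eq:Bracket}
[\theta_0,\theta_1]=a\theta_1+c\theta_2,\qquad
[\theta_0,\theta_2]=-c\theta_1+b\theta_2,\qquad
[\theta_1,\theta_2]=0.
\end{equation}
Extend the $e_i$ to invariant vector fields. By the Koszul formula, the only
covariant derivatives that can be non-zero are
\begin{equation}\label{eq:LC}
\begin{aligned}
\nabla_0e_1&=ce_2, & \nabla_1e_1&=ae_0, & \nabla_2e_2&=be_0,\\
\nabla_0e_2&=-ce_1, & \nabla_1e_0&=-ae_1, & \nabla_2e_0&=-be_2.
\end{aligned}
\end{equation}
It follows that
\begin{equation}\label{eq:Ric}
\begin{aligned}
\Ric_{00}&=-a^2-b^2, & \Ric_{11}&=-a(a+b),\\
\Ric_{12}&=c(a-b), & \Ric_{22}&=-b(a+b).
\end{aligned}
\end{equation}

Write $V=\R u\oplus T\oplus N$, where $T=T_uB$, and identify the normal plane
$N$ with $\C$. Reversing the sign of $\langle\,,\rangle$ on $\R u\oplus N$
makes $V$ Euclidean. For endomorphisms of $V$, let $X^*$ be the Euclidean
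adjoint and let $(X,Y)=\tr XY^*$.

The derivative of an invariant frame along $e_i$ is given by $\theta_i$.
Split $\theta_i=k_i+p_i$ into its skew and symmetric parts. The
Gauss--Weingarten equations then read
\begin{equation}\label{eq:GW}
\begin{aligned}
k_iu&=0, & k_ie_j&=\nabla_ie_j, & k_in&=\alpha_in,\\
p_iu&=e_i, & p_ie_j&=\delta_{ij}u+S_{ij}, &
p_in&=\textstyle\sum_j(S_{ij}\cdot n)e_j,
\end{aligned}
\end{equation}
for $n\in N$. Here the $\alpha_i\in\ii\R$ are the coefficients of the normal
connection, so
\begin{equation}\label{eq:nablaS}
(\nabla_iS)_{jl}=\alpha_iS_{jl}-S(\nabla_ie_j,e_l)-S(e_j,\nabla_ie_l).
\end{equation}

\subsection{A normal form}

\begin{lem}\label{lem:Bochner}
If an endomorphism $Z$ of $V$ commutes with $\theta_0$, then
\[
\sum_{i=0}^2|[Z^*,\theta_i]|^2=\sum_{i=0}^2|[Z,\theta_i]|^2.
\]
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:Harm}
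\sum_i[k_i,p_i]=(a+b)\,p_0,
\end{equation}
which expresses the harmonicity of the Gauss map (compare \cite{RV}). We have
$\sum_i\nabla_ie_i=(a+b)e_0$. So by \eqref{eq:GW} and \eqref{eq:nablaS}, the
difference of the two sides sends $e_l$ to $\sum_i(\nabla_iS)_{il}$. This is
zero, by the Codazzi equation and $\tr S=0$. The difference is symmetric and
interchanges $T$ and $T^\perp$, so it vanishes on all of $V$.

Now $[\theta_i,\theta_i^*]=2[k_i,p_i]$, and $[Z,Z^*]$ is symmetric. Hence
\begin{align*}
\sum_i\bigl(|[Z^*,\theta_i]|^2-|[Z,\theta_i]|^2\bigr)
&=\sum_i\tr\bigl([Z,Z^*][\theta_i,\theta_i^*]\bigr)
=2(a+b)\tr\bigl([Z,Z^*]\theta_0\bigr)\\
&=2(a+b)\tr\bigl(Z^*[\theta_0,Z]\bigr)=0.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop:Normal}
The solvable subgroup of $\SO_0(3,3)$ with orbit $B$ may be chosen so that
$k_0=0$, that is, $c=\alpha_0=0$.
\end{prop}

\begin{proof}
Put $X_1=a\theta_1-c\theta_2$ and $X_2=c\theta_1+b\theta_2$. With sums over
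$j=1,2$, equation \eqref{eq:Bracket} gives
\[
\sum([\theta_0^*,\theta_j],X_j)=\sum(\theta_j,[\theta_0,X_j])
=\sum|[\theta_0,\theta_j]|^2.
\]
Combining this with Lemma \ref{lem:Bochner} for $Z=\theta_0$, we obtain
\begin{equation}\label{eq:Squares}
\begin{aligned}
|[\theta_0^*,\theta_0]|^2+\sum|[\theta_0^*,\theta_j]-X_j|^2
&=\sum|X_j|^2-\sum|[\theta_0,\theta_j]|^2\\
&=-4c(a-b)\,(\theta_1,\theta_2).
\end{aligned}
\end{equation}
We claim that the right-hand side is at most zero.

Suppose that $ab+c^2\neq0$. Then $\theta_1$ and $\theta_2$ lie in the derived
algebra, so they are nilpotent. As they commute, $\tr\theta_1\theta_2=0$. By
\eqref{eq:GW}, \eqref{eq:Gauss} and \eqref{eq:Ric},
\[
(\theta_1,\theta_2)=\tr\theta_1(\theta_2+\theta_2^*)=2\tr p_1p_2
=4\sum_kS_{1k}\cdot S_{2k}=4c(a-b),
\]
which proves the claim in this case.

Suppose that $ab+c^2=0$. Choose $(z_1,z_2)\ne0$ with $az_1=cz_2$ and
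$bz_2=-cz_1$. Then $Z=z_1\theta_1+z_2\theta_2$ commutes with every
$\theta_i$, and by Lemma \ref{lem:Bochner} so does $Z^*$. Since $Z-Z^*$ kills
$u$, it also kills $e_0=\theta_0u$. By \eqref{eq:LC} this means
$az_1=bz_2=0$. Hence $c=0$, and the claim holds again.

So every term on the left of \eqref{eq:Squares} vanishes. Averaging with
\eqref{eq:Bracket} gives
\[
[p_0,\theta_0]=0,\qquad[p_0,\theta_1]=a\theta_1,\qquad
[p_0,\theta_2]=b\theta_2.
\]
Thus $k_0=\theta_0-p_0$ normalises the span of the $\theta_i$. It also kills
$u$, so its flow preserves $B$. Therefore $p_0,\theta_1,\theta_2$ span a Lie
algebra whose group preserves $B$. The orbit of $u$ is open and complete, so
it equals $B$, and we may replace $\theta_0$ by $p_0$.
\end{proof}

\subsection{The five solutions}

\begin{thm}\label{thm:Max}
The basis $\theta_i$ and the identification $N=\C$ can be chosen so that
$c=\alpha_0=\alpha_1=0$ and $(a,b,\alpha_2,S)$ is a row of the following
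table, where $\zeta=e^{2\pi\ii/3}$. The row determines $B$ up to the action
of $\SO_0(3,3)$.
\[
\renewcommand{\arraystretch}{1.9}
\begin{array}{c|ccc|c}
 & a & b & \alpha_2 & (S_{ij})_{0\le i,j\le2}\\ \hline
\mathrm{B} & 1 & 1 & 0 & 0\\
\mathrm{M1} & 2\sqrt{3/10} & \sqrt{3/10} & \ii\sqrt6\,b &
\frac1{\sqrt{20}}\left(\begin{smallmatrix}
2&0&-\ii\sqrt6\\0&2&0\\-\ii\sqrt6&0&-4\end{smallmatrix}\right)\\
\mathrm{M2} & 0 & 1 & \ii &
\left(\begin{smallmatrix}0&1&0\\1&0&-\ii\\0&-\ii&0\end{smallmatrix}\right)\\
\mathrm{M3} & 0 & \sqrt{3/2} & 0 & \frac1{\sqrt2}\diag(1,-2,1)\\
\mathrm{J} & 0 & 0 & 0 & \sqrt2\,\diag(1,\zeta,\bar\zeta)
\end{array}
\]
\end{thm}

\begin{proof}
By Proposition \ref{prop:Normal} we may take $k_0=0$, so that $\nabla_0S=0$.
The Codazzi equation then says that $(\nabla_1S)_{0j}=(\nabla_2S)_{0j}=0$ and
$(\nabla_1S)_{2j}=(\nabla_2S)_{1j}$. By \eqref{eq:LC} and \eqref{eq:nablaS},
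this is the system
\begin{subequations}\label{eq:Cod}
\begin{align}
\alpha_1S_{00}+2aS_{01}&=0, & \alpha_2S_{00}+2bS_{02}&=0,\label{eq:Ca}\\
\alpha_1S_{01}+a(S_{11}-S_{00})&=0, &
\alpha_2S_{02}+b(S_{22}-S_{00})&=0,\label{eq:Cb}\\
\alpha_1S_{02}+aS_{12}&=0, & \alpha_2S_{01}+bS_{12}&=0,\label{eq:Cc}\\
\alpha_1S_{12}-aS_{02}&=\alpha_2S_{11}, &
\alpha_2S_{12}-bS_{01}&=\alpha_1S_{22}.\label{eq:Cd}
\end{align}
\end{subequations}
Put $r_i=\sum_j|S_{ij}|^2$. By \eqref{eq:Gauss} and \eqref{eq:Ric},
\begin{equation}\label{eq:Rows}
r_0=2-a^2-b^2,\qquad r_1=2-a(a+b).
\end{equation}
We are free to change the sign of any $\theta_i$, to swap $\theta_1$ with
$\theta_2$, and to rotate or reflect $N$. Write $S_{00}=2w$.

\smallskip
\emph{Case 1: $ab\ne0$.} Write $\alpha_1=\ii as$ and $\alpha_2=\ii bt$.
Equations \eqref{eq:Ca}--\eqref{eq:Cc} give
\[
S=w\begin{pmatrix}
2&-\ii s&-\ii t\\-\ii s&2-s^2&-st\\-\ii t&-st&2-t^2\end{pmatrix}.
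\]
If $w=0$, then \eqref{eq:Rows} gives $a=b=\pm1$, and \eqref{eq:Bracket}
restricted to $N$ gives $\alpha_1=\alpha_2=0$. This is row B.

If $w\neq0$, then $\tr S=0$ gives $s^2+t^2=6$, and \eqref{eq:Cd} becomes
\[
t\bigl((a-b)s^2-(a-2b)\bigr)=0,\qquad s\bigl((a-b)t^2-(2a-b)\bigr)=0.
\]
If $st\ne0$, adding the two brackets gives $a=b$, and then the first gives
$a=0$, a contradiction. So we may assume that $s=0$, whence $t^2=6$ and
$a=2b$. Now \eqref{eq:Rows} reads $10|w|^2=2-5b^2$ and $4|w|^2=2-6b^2$. Thus
$b^2=3/10$ and $|w|^2=1/20$. This is row M1.

\smallskip
\emph{Case 2: exactly one of $a,b$ is zero.} We may assume that $a=0$, so
$r_1=2$. If $\alpha_1\ne0$, the left column of \eqref{eq:Cod} gives
$S_{0j}=0$ for all $j$, and the right column then gives $S_{22}=S_{12}=0$.
As $\tr S=0$, this contradicts $r_1=2$. So $\alpha_1=0$. With
$\alpha_2=\ii bt$, the system gives
\begin{gather*}
S_{02}=-\ii tw,\qquad S_{22}=(2-t^2)w,\qquad S_{12}=-\ii tS_{01},\\
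(1-t^2)S_{01}=0,\qquad tS_{11}=0.
\end{gather*}
If $t=0$, then $S=w\diag(2,-4,2)$, and \eqref{eq:Rows} gives $|w|^2=1/8$ and
$b^2=3/2$. This is row M3.

If $t\ne0$, then $S_{11}=0$, and $r_1=2$ forces $S_{01}\ne0$. So $t^2=1$, and
$\tr S=3w$ gives $w=0$. By \eqref{eq:Rows}, $|S_{01}|=1$ and $b^2=1$. This is
row M2.

\smallskip
\emph{Case 3: $a=b=0$.} Here $\alpha_1S_{0j}=\alpha_2S_{0j}=0$ for all $j$,
and $r_0=2$. So $\alpha_1=\alpha_2=0$ and the normal bundle is flat. By the
Ricci equation, the real and imaginary parts of $S$ commute. The algebra is
abelian, so we may rotate its basis to make $S$ diagonal. By
\eqref{eq:Gauss}, the three diagonal entries have modulus $\sqrt2$. Their sum
is zero, so they form an equilateral triangle. This is row J.

\smallskip
By \eqref{eq:LC} and \eqref{eq:GW}, a row determines the matrices $\theta_i$
in an orthonormal basis containing $u$. So it determines $B$ up to
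$\mathrm O(3,3)$. It remains to see that the symmetries of $B$ meet all four
components of $\mathrm O(3,3)$. Consider the following two isometries, where
$n\in N$ and basis vectors not shown are fixed:
\begin{itemize}
\item $e_1\mapsto-e_1$ and $n\mapsto n$ (in row M2, $n\mapsto-n$ instead);
\item $n\mapsto\bar n$ and $e_2\mapsto-e_2$ (in row J,
$e_1\leftrightarrow e_2$ instead).
\end{itemize}
Conjugation by either one permutes the $\theta_i$ up to sign, so both
preserve $B$. Their determinants on $(T,T^\perp)$ are $(-1,1)$ and $(-1,-1)$,
as required.
\end{proof}

\section{Classification of homogeneous ERP structures}\label{sect:Class}

\subsection{The five examples}

\begin{thm}[Ball \cite{Ball}]\label{thm:Main}
After rescaling, a homogeneous ERP $\G_2$-structure $(M,\varphi)$ is
equivalent to exactly one of the following:
\begin{itemize}
\item Bryant's example $\G_B$, equivalently
$\bigl((\mathrm S^1\cdot\SL(2,\C))\ltimes\C^2\bigr)/\U(2)$;
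\item the Lauret--Nicolini example $\G_{M1}$;
\item the Lauret--Nicolini example $\G_{M2}$, equivalently
$\bigl((\R\times\SO(2,1))\ltimes\R^4\bigr)/\mathrm S^1$;
\item the Lauret--Nicolini example $\G_{M3}$, equivalently
$\bigl((\R\times\SL(2,\R))\ltimes\R^4\bigr)/\mathrm S^1$;
\item Lauret's example $\G_J$.
\end{itemize}
\end{thm}

\begin{proof}
Rescale so that $|\tau|^2=18$. Let $\widetilde M$ be the universal cover of
$M$, and let $G$ be the identity component of the Lie group of lifted
automorphisms. It acts transitively on $\widetilde M$ and commutes with the
deck transformations.

Propositions \ref{prop:Flat} and \ref{prop:Semi} give a map $(u,x)$ on
$\widetilde M$. By \eqref{eq:Affine}, the image $B$ of $u$ is an orbit of the
linear parts of $G$, so it is a homogeneous maximal submanifold. The map
$(u,x)\colon\widetilde M\to B\times\R^4$ pulls $\varphi_B$ back to $\varphi$.
It is a local isometry from a complete manifold, and its target is simply
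connected by Lemma \ref{lem:Solv}. So it is an equivalence.

Next we show that $M=\widetilde M$. A deck transformation has the form
\eqref{eq:Affine}. It commutes with $G$, so it moves every point the same
distance. Translations of $\R^4$ are isometries, so the distance from $(u,0)$
to $(A\cdot u,(A-1)x+v)$ is independent of $x$. Closed balls are compact,
and hence $A=1$.

The constant vector field $v$ is then a $G$-invariant Killing field, so it
has constant length. It is tangent to $Q$, so Bochner's formula and (F2) give
$|\nabla v|^2=\Ric(v,v)=0$. (Kennon \cite{Ken} uses Bochner's formula
similarly on compact ERP manifolds.) Therefore
$\nabla_v\varphi=\mathcal L_v\varphi=0$, and $v\hook\tau=0$ by (F1). Since
$\tau$ is non-degenerate on $Q$, we get $v=0$.

So $(M,\varphi)$ is equivalent to $(B\times\R^4,\varphi_B)$, and by Theorem
\ref{thm:Max} its equivalence class is determined by a row of the table. The
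leaves of $P$ are isometric to $B$, whose Ricci eigenvalues $-a^2-b^2$,
$-a(a+b)$, $-b(a+b)$ tell the five rows apart.

Finally we match the rows with the examples. Their structure constants are
listed in \cite[Table 1]{LN2} with $|\tau|^2=2$, so in our scale they are
multiplied by 3. In each example a leaf of $P$ is a subgroup with orthonormal
basis satisfying \eqref{eq:Bracket} with $c=0$. For $\G_B$, $\G_{M1}$,
$\G_{M2}$, $\G_{M3}$ and $\G_J$ one reads off, respectively,
\[
(a,b)=(1,1),\quad\bigl(2\sqrt{3/10},\sqrt{3/10}\bigr),\quad(0,1),\quad
\bigl(0,\sqrt{3/2}\bigr),\quad(0,0).
\]
Hence each row occurs, and it gives the example of the same name. The two
quotients by $\mathrm S^1$, constructed in \cite{Ball}, are recognised in the
same way: their leaves are products of a line with a plane of curvature $-1$
and $-3/2$ respectively.
\end{proof}

\subsection{Type $S$}

We end with three results of \cite{Ball} that are not needed above but now
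follow quickly. An ERP structure with $\tau^3=0$ has $|\tau|$ constant by
(F2), so \S\ref{sect:Leaves} applies. Ball's tensor $\mathsf A$ is the second
fundamental form of the leaves of $P$, and $\mathsf N$ is the Nijenhuis
tensor of the almost K\"ahler structure $(g_y,\sigma)$ on the leaves of $Q$.
The structure has \emph{type $S$} if $\mathsf A=\mathsf N=0$.

\begin{cor}[Ball \cite{Ball}]
Up to scale, the structures of type $S$ are exactly those locally equivalent
to $\varphi_B$ with $B\subset\HH^{3,2}$ maximal. On a simply connected
manifold they are steady Laplace solitons, that is,
$d\tau=\mathcal L_X\varphi$ for some vector field $X$.
\end{cor}

\begin{proof}
For $\varphi_B$, both $h$ and $\sigma$ are independent of $x$, so it has type
$S$. Conversely, suppose that $\mathsf A=\mathsf N=0$. On a leaf of $Q$ the
closed self-dual forms $\sigma_i$ have constant inner products, so the leaf
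is hyperk\"ahler and $\Lambda^2_+$ is flat. Also $\sigma$ is a K\"ahler form
for the opposite orientation, and the metric is Ricci-flat, so $\Lambda^2_-$
is flat. Thus the leaf is flat and Proposition \ref{prop:Semi} applies. The
field $X=\frac32\sum x^a\partial/\partial x^a$ satisfies
$\mathcal L_X\varphi=3\,du=d\tau$.
\end{proof}

\begin{example}
Ball also showed that a complete ERP structure need not be homogeneous. Here
is an example obtained from the standard product construction for maximal
submanifolds (see \cite{MT}).

On the half-plane $\Sigma=\{t>0\}$, the metric $\coth^2t\,(dt^2+ds^2)$ is
complete and has curvature $-1+\tanh^4t$. Together with the trace-free form
$dt^2-ds^2$, it satisfies the Gauss and Codazzi equations of a space-like
surface in $\{\langle w,w\rangle=-1\}\subset\R^{2,2}$. So there is an
isometric immersion $w$ of $\Sigma$ into this quadric with $\Delta w=2w$. On
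$B=\Sigma\times\R$, put
\[
u=\tfrac1{\sqrt3}\bigl(\sqrt2\,w,\ \sinh r,\ \cosh r\bigr)
\in\R^{2,2}\oplus\R^{1,1}.
\]
Then $\langle u,u\rangle=-1$, the induced metric is
$\frac23g_\Sigma+\frac13dr^2$, and $\Delta u=3u$. By \S\ref{ssect:Maximal},
$\varphi_B$ is ERP. It is complete, because a path of finite length stays
over a compact subset of $B$, where the fibre metrics are uniformly
equivalent. It is not homogeneous, because the leaves of $P$ have
non-constant scalar curvature.
\end{example}

\end{document}
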